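\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\title{The density of comparable pairs in families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cA$ and $\cB$ be families of subsets of $[n]$ with $|\cA||\cB| \ge n^d 2^n$, where $d>0$ is fixed. Alon, Das, Glebov and Sudakov proved that the proportion of pairs $(A,B) \in \cA \times \cB$ with $A \subset B$ is at most $2^{-d/300}$. Hunter, Milojevi\'c, Sudakov and Tomon improved this to $2^{-d}+o(1)$.

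We show that the optimal bound is $2^{-\ceil{d}}+o(1)$, that the same bound holds for chains in any fixed number of families, and we find the order of the error term between the jumps. For two families we also resolve the jumps themselves, which are all scaled copies of one curve. This gives an asymptotic formula valid for every value of $|\cA||\cB|$. As an application we determine, for every $\alpha \in (0,1)$, the order of magnitude of the largest family in which at least an $\alpha$-proportion of the pairs are comparable.
\end{abstract}

\section{Introduction}

If every member of a family $\cA \subset 2^{[n]}$ is contained in every member of a family $\cB \subset 2^{[n]}$, then some set lies between the two families, and so $|\cA||\cB| \le 2^n$. It is much less clear how large the families can be if only a constant proportion of these containments is required. Questions of this kind go back to Daykin, Erd\H{o}s and Frankl.

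\subsection{Comparable pairs}

Two sets are \emph{comparable} if one contains the other. Let $c(\cF)$ count the comparable pairs in a family $\cF$, and let $c(n,m)$ be its maximum over families of $m$ subsets of $[n]$. The basic example is a \emph{tower of $k$ cubes}: split $[n]$ into nearly equal blocks $X_1, \dots, X_k$, and take all sets $X_1 \cup \dots \cup X_{i-1} \cup S$ with $S \subset X_i$. This family has $\Theta(2^{n/k})$ members, and about a $(1-1/k)$-proportion of its pairs are comparable. Alon and Frankl~\cite{af85} showed that for $m = 2^{(1/k+\delta)n}$, with $\delta>0$ fixed, the proportion drops to at most $1 - 1/(k-1)+o(1)$. For $k=2$ they conjectured that $m = n^{\omega(1)}2^{n/2}$ already forces this drop.

Alon, Das, Glebov and Sudakov~\cite{adgs15} proved the conjecture in a two-family form, and their bound was sharpened by Hunter, Milojevi\'c, Sudakov and Tomon~\cite{hmst24}. The latter work with disjoint pairs, which is equivalent on complementing the sets of one family. Write $c(\cA,\cB)$ for the number of pairs $(A,B) \in \cA \times \cB$ with $A \subset B$.

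\begin{theorem} \label{thm:old}
Let $\cA$ and $\cB$ be families over $[n]$.
\begin{enumerate}[(i)]
\item \emph{(\cite[Theorem 1.3]{adgs15})} If $|\cA||\cB| = n^d 2^n$, then $c(\cA,\cB) \le 2^{-d/300}|\cA||\cB|$.
\item \emph{(\cite[Theorem 1.3]{hmst24})} If $d>0$ is fixed and $|\cA||\cB| = \Omega(n^d 2^n)$, then $c(\cA,\cB) \le (2^{-d}+o(1))|\cA||\cB|$.
\end{enumerate}
\end{theorem}

A construction from~\cite{af85} attains the bound in (ii) when $d$ is an integer and the implicit constant is small. A corresponding bound on $c(n,m)$ for $m = \Omega(n^{d/2}2^{n/2})$ is also given in~\cite{hmst24}. This leaves open the optimal bound for all other sizes. It also leaves open the question, raised in~\cite{adgs15}, of what happens between towers with different numbers of cubes.

\subsection{Our results}

Given non-empty families $\cA_1, \dots, \cA_k$ over $[n]$, we call $2^{-n}\prod_i |\cA_i|$ their \emph{volume}. Their \emph{density} is the probability that $A_1 \subset \dots \subset A_k$ when the sets $A_i \in \cA_i$ are chosen uniformly and independently. Let $\rho_k(n,t)$ be the maximum density of $k$ families over $[n]$ of volume at least $t$, or $0$ if there are no such families. Theorem~\ref{thm:old} thus bounds $\rho_2(n,n^d)$. Our first result shows that the truth is a staircase, whatever the number of families.

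\begin{theorem} \label{thm:main}
For all integers $k \ge 2$ and $s \ge 1$ there are $C, \lambda > 0$ such that
\begin{align*}
\rho_k(n,t) &\le 2^{-s} + C\sqrt{n^{s-1}/t} \qquad \text{for all } n \ge 1 \text{ and } t>0, \text{ and}\\
\rho_k(n,t) &\ge 2^{-s} + \lambda\sqrt{n^{s-1}/t} \qquad \text{whenever } n^{s-1} \le t \le \lambda n^s.
\end{align*}
\end{theorem}

In particular, $\rho_k(n,n^d) \le 2^{-\ceil{d}}+o(1)$ for fixed $d>0$, with equality if $d$ is not an integer. The upper bound for $k=2$ and $s=1$ is known: it follows from Lindsey's lemma on Hadamard matrices, since disjoint sets have even intersection (see~\cite[Theorem 1.6]{hmst24}).

Theorem~\ref{thm:main} determines $\rho_k(n,t)$ up to $o(1)$ outside the \emph{critical windows} $t = \Theta(n^s)$, across which it falls from $2^{-s}$ to $2^{-s-1}$. For two families we can deal with these windows as well. As $\rho_2(n,\tau)$ is non-decreasing in $n$, the first window is described by the function
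\[ \phi(\tau) = \lim_{n \to \infty} \rho_2(n,\tau). \]
We prove that every later window is a scaled copy of the first.

\begin{theorem} \label{thm:window}
For every integer $s \ge 0$ and every $\tau>0$, we have $\rho_2\big(n,\tau\binom ns\big) \to 2^{-s}\phi(\tau)$. Moreover, uniformly over all $t>0$,
\[ \rho_2(n,t) = \prod_{0 \le s \le n/2} \phi\left( t \Big/ \binom ns \right) + o(1). \]
The function $\phi$ is continuous and non-increasing. It equals $1$ for $\tau \le 1$, equals $1 - \tau^{-1/2} + \tau^{-1}$ for $1 \le \tau \le 1.01$, and is $1/2 + \Theta(\tau^{-1/2})$ for $\tau \ge 1$.
\end{theorem}

For example, the largest value of $|\cA||\cB|$ that permits density at least $2^{-s}$ is $(1+o(1))\binom ns 2^n$.

Since Theorem~\ref{thm:main} holds for every $k$, it also describes how $c(n,m)$ passes from one tower of cubes to the next. For $k \ge 2$ and $s \ge 0$, define
\[ \pi_{k,s} = 1 - \left( k-1+\frac{1}{2^{s+1}-1} \right)^{-1}. \]
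As $s$ grows, these numbers decrease from $1-1/k$ to $1-1/(k-1)$.

\begin{theorem} \label{thm:single}
For all integers $k \ge 2$ and $s \ge 1$ there is a $\lambda>0$ such that, for $n^{s-1}2^n \le m^k \le \lambda n^s 2^n$,
\[ c(n,m) = \left( \pi_{k,s} + \Theta\left( \sqrt{n^{s-1}2^n/m^k} \right) \right) \binom m2. \]
\end{theorem}

Thus, between three cubes and two, the proportion of comparable pairs descends through the plateaus $2/3, 4/7, 8/15, 16/31, \dots$. Since $c(n,m)/\binom m2$ is non-increasing in $m$ by averaging, we also obtain the analogue of the Alon--Frankl conjecture for every $k$: if $m = n^{\omega(1)}2^{n/k}$, then $c(n,m) \le (1-1/(k-1)+o(1))\binom m2$. The intervals $(\pi_{k,s+1},\pi_{k,s}]$ partition $(0,1)$, so the following consequence covers every constant proportion.

\begin{cor} \label{cor:size}
Fix $\alpha \in (0,1)$, and let $k \ge 2$ and $s \ge 0$ satisfy $\pi_{k,s+1} < \alpha \le \pi_{k,s}$. The largest $m$ with $c(n,m) \ge \alpha\binom m2$ is $\Theta(n^{s/k}2^{n/k})$.
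\end{cor}

Finally, our method gives the leading term of the exponent for superpolynomial volumes. For $k=2$, the order of magnitude of this exponent was found in~\cite{hmst24}.

\begin{theorem} \label{thm:large}
Fix $k \ge 2$, suppose $u = \log t$ satisfies $u = \omega(\log n)$ and $u = o(n)$, and set $\sigma = u/\log(n/u)$. Then $\rho_k(n,t) = 2^{-(1+o(1))\sigma}$. If $m^k = t2^n$, then
\[ c(n,m) = \left( 1 - \frac{1}{k-1} + 2^{-(1+o(1))\sigma} \right)\binom m2. \]
\end{theorem}

\subsection{Notation and organisation}

The symbol $\subset$ allows equality. Logarithms are binary, and $H$ is the binary entropy function. Implicit constants may depend on the parameters that are fixed, such as $k$ and $s$, but never on $n$, $m$ or $t$.

Section~\ref{sec:chains} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:window} that of Theorem~\ref{thm:window}. The remaining results are deduced in Section~\ref{sec:single}, and Section~\ref{sec:conc} records what is left open.

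\section{The density of chains} \label{sec:chains}

We begin with the constructions, which suggest what the upper bound should keep track of. The \emph{product} of two pairs $(\cA,\cB)$ and $(\cA',\cB')$ on disjoint ground sets consists of the family of all unions $A \cup A'$ and the family of all unions $B \cup B'$. Both volume and density are multiplicative.

The pair $Q(\ell,r) = \big(\binom{[\ell]}{r}, 2^{[\ell]}\big)$, a one-sided form of the construction in~\cite{af85}, has volume $\binom \ell r$ and density $2^{-r}$. Taking products with $Q(1,0)$ shows that $\rho_2(n,t)$ is non-decreasing in $n$. Appending copies of the family $\{[n]\}$ shows that $\rho_k \ge \rho_2$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\cA$ consist of the singletons of $[\ell]$, and $\cB$ of the subsets of $[\ell]$ of size at least $\ell/2$. This pair has volume at least $\ell/2$. Its density is the average of $|B|/\ell$ over $\cB$, which is $1/2+\Omega(\ell^{-1/2})$. Choose $\ell = \big\lceil 2t/\binom{\floor{n/2}}{s-1} \big\rceil = \Theta(t/n^{s-1})$. If $\lambda$ is small, then $n \ge 1/\lambda$ is large and $\ell \le n/2$. The product of $(\cA,\cB)$ with $Q(\floor{n/2},s-1)$ has volume at least $t$ and the required density.
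\end{proof}

In $Q(n,r)$, each element of the smaller set gains a factor of about $n$ in volume and costs a factor of $2$ in density. We shall find elements playing this role, which we call defects, in arbitrary families. The staircase arises because the number of defects is an integer.

\subsection{Counting defects}

Let $v_i \in \{0,1\}^k$ consist of $i$ zeros followed by $k-i$ ones, and let $M = \{v_0, \dots, v_k\}$. The \emph{column} of $A_1, \dots, A_k$ at $x \in [n]$ is the vector $V_x \in \{0,1\}^k$ recording which of the sets contain $x$. We have $A_1 \subset \dots \subset A_k$ exactly when every column lies in $M$.

Let $P$ be a product distribution on $\{0,1\}^k$ whose coordinates have means $p_1, \dots, p_k$. Let $j$ be the first index minimising $|p_j-1/2|$, and call $\beta = |p_j - 1/2|$ the \emph{bias} of $P$. We call the two vectors $v_{j-1}$ and $v_j$ \emph{regular}, and set $M' = M \setminus \{v_{j-1},v_j\}$ and $\eta = 1 - P(v_{j-1}) - P(v_j)$. We need the following estimates, which are proved at the end of the section.

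\begin{lemma} \label{lem:local}
For each $k \ge 2$ there is a $\xi \in (0,1/2)$ such that the following hold.
\begin{enumerate}[(i)]
\item $P(M') \le (1/2+\beta)\eta$.
\item $\sqrt{P(v_{j-1})/2} + \sqrt{P(v_j)/2} \le 1 - (\eta+\beta^2)/2$.
\item If $\beta \ge 1/2-\xi$, then $\sum_{v \in M}\sqrt{P(v)/2} \le 3/4$.
\item For every $\delta \in (0,1/2)$ there are $\gamma,\kappa \in (0,1)$, depending only on $k$ and $\delta$, such that $\beta>\delta$ implies $2^{-\gamma}\sum_{v \in M}P(v)^{1-\gamma} \le \kappa$.
\end{enumerate}
\end{lemma}

Take families $\cA_1, \dots, \cA_k$ of volume $t$, choose $A_i \in \cA_i$ uniformly and independently, and reveal the columns $V_1, \dots, V_n$ in order. Given the earlier columns, $V_x$ has a product distribution $P_x$, whose $i$th mean depends only on $A_i \cap [x-1]$. Every $k$-tuple of sets has probability $1/(t2^n)$, so we always have
\begin{equation} \label{eqn:telescope}
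\prod_{x=1}^n 2P_x(V_x) = \frac1t.
\end{equation}

Fix $\delta \in (0,1/2)$. Step $x$ is \emph{balanced} if $P_x$ has bias at most $\delta$. It is a \emph{defect} if it is balanced and $V_x$ is not regular for $P_x$. Let $D$ be the number of defects, $U$ the number of unbalanced steps, and $E$ the event that $A_1 \subset \dots \subset A_k$.

\begin{prop} \label{prop:defects}
Let $\gamma$ and $\kappa$ be as in Lemma~\ref{lem:local}(iv). For all real $s,r \ge 0$ and $\theta \in (0,1]$,
\[ \Pb(E,\ D \ge s) \le \left(\frac12+\delta\right)^s \qquad \text{and} \qquad \Pb(E,\ D \le s,\ U \ge r) \le \kappa^r\left( \frac{e^{k\theta n}}{\theta^s t} \right)^{\gamma}. \]
\end{prop}

\begin{proof}
Both bounds use the standard exponential supermartingale method. First give step $x$ the factor $0$ if $V_x \notin M$. Otherwise give it the factor $(1/2+\delta)^{-1}$ if it is a defect, and $1$ if it is not. By Lemma~\ref{lem:local}(i), each factor has conditional expectation at most $1$ given the earlier columns. Their product therefore has expectation at most $1$. On $E$ it equals $(1/2+\delta)^{-D}$, so Markov's inequality gives the first bound.

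For the second, at a balanced step let $w(v)$ be $1$ for regular $v$, $\theta$ for $v \in M'$ and $0$ for $v \notin M$, and use the factor $\big(w(V_x)/(2P_x(V_x))\big)^\gamma$. By Jensen's inequality its conditional expectation is at most $(\sum_v w(v)/2)^\gamma \le e^{k\theta\gamma}$. At an unbalanced step use the factor $\kappa^{-1}(2P_x(V_x))^{-\gamma}$ if $V_x \in M$, and $0$ otherwise. By Lemma~\ref{lem:local}(iv) this has conditional expectation at most $1$. The product of the factors thus has expectation at most $e^{k\theta\gamma n}$. By~\eqref{eqn:telescope} it equals $\kappa^{-U}(\theta^D t)^\gamma$ on $E$, and Markov's inequality completes the proof.
\end{proof}

For an integer $s \ge 1$, either $D \ge s$ or $D \le s-1$. Hence
\begin{equation} \label{eqn:rough}
\rho_k(n,t) \le \left(\frac12+\delta\right)^s + \left( \frac{e^{k\theta n}}{\theta^{s-1}t} \right)^\gamma.
\end{equation}

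\subsection{The proof of Theorem~\ref{thm:main}}

The bound~\eqref{eqn:rough} already gives the plateaus, but with a weak error term. To sharpen it, we feed it into an induction on $n$ that splits the families according to the last element, as in~\cite{adgs15}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We show by induction on $s \ge 0$ that there is a constant $K_s$ with
\begin{equation} \label{eqn:induction}
\rho_k(n,t) \le 2^{-s} + K_s\sqrt{(n+1)^{s-1}/t} \qquad \text{for all } n \ge 0 \text{ and } t>0.
\end{equation}
We can take $K_0=0$. Let $s \ge 1$ and $a = 2^{-s}$. Applying~\eqref{eqn:rough} with $\theta = 1/(n+1)$ and $\delta$ small, we find a $T = T(k,s) \ge 1$ such that
\begin{equation} \label{eqn:apriori}
\rho_k(n,t) \le \frac{a}{1-\xi} \qquad \text{whenever } t \ge T(n+1)^{s-1}.
\end{equation}
Set $K_s = 4\sqrt k\,(\sqrt T + K_{s-1})$. We prove~\eqref{eqn:induction} by induction on $n$. It is clear for $n=0$, where the only possible volume is $1$.

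Let $n \ge 1$. Since the bound is decreasing in $t$, it suffices to consider families of volume exactly $t$. Let $P$ be the distribution of their column at $n$. Conditioning on this column being $v$ leaves families over $[n-1]$ of volume $2P(v)t$. The density is therefore at most $\sum_{v \in M}R(v)$, where $R(v) = P(v)\rho_k(n-1,2P(v)t)$, and $R(v)=0$ if $P(v)=0$. Put $\eps = K_s\sqrt{n^{s-1}/t}$. The induction hypothesis for $n-1$ gives
\begin{equation} \label{eqn:R}
R(v) \le aP(v) + \eps\sqrt{P(v)/2}.
\end{equation}
If $\beta \ge 1/2-\xi$, then $\sum_{v \in M} R(v) \le a+\eps$ by Lemma~\ref{lem:local}(iii), and we are done. We may thus assume that $q = 1/2+\beta$ is less than $1-\xi$. By~\eqref{eqn:R} and Lemma~\ref{lem:local}(ii),
\begin{equation} \label{eqn:regular}
R(v_{j-1})+R(v_j) \le a(1-\eta) + \eps\left(1 - \frac{\eta+\beta^2}{2}\right).
\end{equation}

Call $v \in M'$ \emph{rare} if $2P(v)t < Tn^{s-1}$. If $v \in M'$ is not rare, then $R(v) \le aP(v)/q$ by~\eqref{eqn:apriori}. If $v$ is rare, we use~\eqref{eqn:induction} for $s-1$, together with $2a - a/q = 2a\beta/q \le 2\beta$, to get
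\[ R(v) \le \left(\frac aq + 2\beta\right)P(v) + K_{s-1}\sqrt{n^{s-2}P(v)/t}. \]
Let $\eta'$ be the total probability of the rare vectors. By Lemma~\ref{lem:local}(i) and the Cauchy--Schwarz inequality,
\[ \sum_{v \in M'}R(v) \le a\eta + 2\beta\eta' + K_{s-1}\sqrt{k\eta\, n^{s-2}/t}. \]
We have $\eta' \le \eta$ and $\eta' \le kTn^{s-1}/t \le \eps^2/16$. Hence $\eta' \le \eps\sqrt\eta/4$, and $2\beta\eta' \le \eps(\beta^2+\eta)/4$. The last term vanishes for $s=1$, and is at most $\eps\sqrt{\eta/n}/4$ for $s \ge 2$. In either case it is at most $\eps(\eta + (s-1)/n)/4$. Adding~\eqref{eqn:regular}, we conclude that
\[ \sum_{v \in M}R(v) \le a + \eps\left(1+\frac{s-1}{4n}\right) \le a + \eps\left(1+\frac1n\right)^{(s-1)/2}, \]
which is the bound in~\eqref{eqn:induction}.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The regular vectors are the only two members of $M$ that differ in just the $j$th coordinate. Reveal the other coordinates first. With probability $\eta$ they disagree with those of the regular vectors, and then at most one value of the $j$th coordinate gives a member of $M$. This proves (i).

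The regular vectors have probabilities $(1-\eta)(1/2 \pm \beta)$. The square of the left-hand side of (ii) is therefore $(1-\eta)(1/2+\sqrt{1/4-\beta^2}) \le (1-\eta)(1-\beta^2)$, and (ii) follows from the AM--GM inequality.

Let $S = \sum_{v \in M}\sqrt{P(v)/2}$. If $\beta \ge 1/2-\xi$, then
\[ S \le 2^{-1/2}\prod_{i=1}^k \left(\sqrt{p_i}+\sqrt{1-p_i}\right) \le 2^{-1/2}(1+\sqrt\xi)^k, \]
which gives (iii) for small $\xi$.

For (iv), H\"older's inequality gives $2^{-\gamma}\sum_{v \in M}P(v)^{1-\gamma} \le P(M)^{1-2\gamma}S^{2\gamma}$ when $0<\gamma<1/2$. By (ii) we have $S \le 1-\delta^2/2+\sqrt{k\eta}$. Together with (iii), this shows that $S \le 1-\delta^2/4$ unless $\beta<1/2-\xi$ and $\eta>\delta^4/(16k)$. In the latter case $P(M) \le 1-\xi\delta^4/(16k)$ by (i), while $S \le k$. If $\gamma$ is small enough, then in both cases $P(M)^{1-2\gamma}S^{2\gamma}$ is bounded by a constant smaller than $1$.
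\end{proof}

\section{The critical windows} \label{sec:window}

In this section we prove Theorem~\ref{thm:window}. We shall show that in a suitable extremal pair, all but polylogarithmically many elements are essentially free in one of the two families. The traces on the remaining elements form weighted families, whose density is controlled by $\phi$.

A \emph{weighted pair} on a set $Z$ consists of two non-zero functions $f,g : 2^Z \to [0,1]$. Writing $|f| = \sum_A f(A)$, its volume is $2^{-|Z|}|f||g|$ and its density is $\sum_{A \subset B}f(A)g(B)/(|f||g|)$. We use three lemmas, whose proofs are deferred to the second subsection.

\begin{lemma} \label{lem:weighted}
\begin{enumerate}[(i)]
\item A weighted pair on $Z$ of volume $\tau$ has density at most $\phi(\tau)$. If $\tau \ge 1$, its density is at most $\rho_2(|Z|,\tau/4)$.
\item The function $\phi$ is non-increasing and equals $1$ on $(0,1]$, while $\tau(\phi(\tau)-1/2)$ is non-decreasing. In particular, $\phi$ is continuous and exceeds $1/2$.
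\end{enumerate}
\end{lemma}

\begin{lemma} \label{lem:explicit}
For $1 \le \tau \le 1.01$ we have $\phi(\tau) = 1-\tau^{-1/2}+\tau^{-1}$.
\end{lemma}

Call $(\cA,\cB)$ \emph{compressed} if $\cA$ is a down-set, $\cB$ is an up-set, and both are closed under replacing an element of a set by a smaller element outside that set. As noted in~\cite{adgs15}, we may restrict attention to such pairs. Indeed, down-compressing $\cA$, up-compressing $\cB$, or applying the same left-compression to both families preserves their sizes and does not decrease $c(\cA,\cB)$. To see this, fix the traces of $A$ and $B$ outside the one or two elements involved. Repeating these operations terminates in a compressed pair.

\begin{lemma} \label{lem:centre}
Let $(\cA,\cB)$ be a compressed pair over $[n]$ whose volume tends to infinity with $n$. Put $\ell = \floor{\log|\cA|}$,
\[ \cA^* = \{A \in \cA : |A \setminus [\ell]| \le \log^5 n\} \quad \text{and} \quad \cB^* = \{B \in \cB : |[\ell] \setminus B| \le \log^5 n\}. \]
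Then $c(\cA,\cB) = c(\cA^*,\cB^*)+o(|\cA||\cB|)$.
\end{lemma}

\subsection{The proof of Theorem~\ref{thm:window}}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
The stated properties of $\phi$ follow from Lemmas~\ref{lem:weighted} and~\ref{lem:explicit} and the case $s=1$ of Theorem~\ref{thm:main}.

We next show that $\rho_2(n,\tau\binom ns) \to 2^{-s}\phi(\tau)$, where we may assume $s \ge 1$. Take any fixed pair of volume at least $\tau'>\tau$, on $n_0$ elements say. Its product with $Q(n-n_0,s)$ has volume at least $\tau\binom ns$ for large $n$. Since $\phi$ is continuous, this gives the lower bound.

For the upper bound, let $(\cA,\cB)$ be a compressed pair of volume $t \ge \tau\binom ns$ and density $\rho = \rho_2(n,\tau\binom ns)$, and apply Lemma~\ref{lem:centre}. As $\rho$ is bounded away from $0$, we have $|\cA^*| = \Omega(|\cA|) = \Omega(2^\ell)$ and $|\cB^*| = \Omega(|\cB|) = \Omega(2^{n-\ell})$. Note that $\cA^*$ is a down-set and $\cB^*$ is an up-set. Choose $A \in \cA^*$ and $B \in \cB^*$ uniformly and independently.

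\medskip
\noindent\underline{Step 1:} finding the free elements.
\medskip

Let $p_x = \Pb(x \in A)$. Since $A \setminus [\ell]$ takes $2^{O(\log^6 n)}$ values, subadditivity of entropy gives $\sum_{x \le \ell}(1-H(p_x)) = O(\log^6 n)$. Let $X$ be the set of $x \le \ell$ with $p_x \ge 1/2-1/\log n$. As $1-H(p) \ge (1/2-p)^2$, it contains all but $O(\log^8 n)$ elements of $[\ell]$. Symmetrically, let $Y$ be the set of $y>\ell$ with $\Pb(y \notin B) \ge 1/2-1/\log n$. Then $Z = [n] \setminus (X \cup Y)$ has size $O(\log^8 n)$.

Because $\cA^*$ is a down-set, $\Pb(A \triangle \{x\} \notin \cA^*) = 1-2p_x \le 2/\log n$ for $x \in X$. Hence, for $S' \subset X$ with $|S'| \le s+1$, the distributions of $A$ and $A \triangle S'$ have total variation distance $O(1/\log n)$. Averaging over all $S' \subset S$, we find that
\begin{equation} \label{eqn:free}
\Pb(E',\ A \cap S = \emptyset) = 2^{-|S|}\,\Pb(E') + O(1/\log n)
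\end{equation}
for every $S \subset X$ with $|S| \le s+1$ and every event $E'$ determined by $A \setminus X$. The symmetric statement holds for $B$ and $Y$, with the condition $S \subset B$.

\medskip
\noindent\underline{Step 2:} passing to weighted pairs on $Z$.
\medskip

For $0 \le a,b \le s+1$, define
\[ \cA_a = \{A \in \cA^* : \min(|A \cap Y|,s+1) = a\} \quad \text{and} \quad \cB_b = \{B \in \cB^* : \min(|X \setminus B|,s+1) = b\}. \]
Let $\mu_a = |\cA_a|/|\cA|$ and $\nu_b = |\cB_b|/|\cB|$, and let $r_{ab}$ be the proportion of pairs in $\cA_a \times \cB_b$ with $A \cap Z \subset B$. Terms involving an empty class are taken to be zero throughout.

First fix $B \in \cB_b$, and apply~\eqref{eqn:free} to a $b$-subset of $X \setminus B$ and the event that $A \in \cA_a$ and $A \setminus X \subset B$. Then fix $A \in \cA_a$, and apply the symmetric statement to an $a$-subset of $A \cap Y$ and the event that $B \in \cB_b$ and $A \cap Z \subset B$. Summing over the classes and using Lemma~\ref{lem:centre}, we obtain
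\begin{equation} \label{eqn:classes}
\rho \le \sum_{a,b} 2^{-a-b}\mu_a\nu_b r_{ab} + o(1).
\end{equation}

For $a+b \le s$, the number $r_{ab}$ is the density of the weighted pair on $Z$ given by
\[ f(S) = \frac{|\{A \in \cA_a : A \cap Z = S\}|}{2^{|X|}\binom{|Y|}{a}}, \qquad g(S) = \frac{|\{B \in \cB_b : B \cap Z = S\}|}{2^{|Y|}\binom{|X|}{b}}. \]
This pair has volume $\mu_a\nu_b t\big/\big(\binom{|Y|}{a}\binom{|X|}{b}\big)$.

Suppose $a+b<s$. Then either $\mu_a\nu_b \le n^{-1/2}$, or this volume is $\Omega(\sqrt n)$ and so exceeds every fixed power of $|Z|+1$. In the latter case $r_{ab} = o(1)$ by Lemma~\ref{lem:weighted}(i) and~\eqref{eqn:induction}. These terms therefore contribute $o(1)$ to~\eqref{eqn:classes}.

For the terms with $a+b=s$, set
\[ u_a = \mu_a\nu_{s-a}, \qquad w_a = \binom{|Y|}{a}\binom{|X|}{s-a}\Big/\binom ns, \qquad e_a = u_a\left(\phi\left(\frac{\tau u_a}{w_a}\right)-\frac12\right). \]
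We have $\sum_a u_a \le 1$, and $\sum_a w_a \le 1$ by Vandermonde's identity. Lemma~\ref{lem:weighted} gives $r_{a,s-a} \le \phi(\tau u_a/w_a)$. For $a+b>s$ we simply use $2^{s-a-b}r_{ab} \le 1/2$. Since $\sum_{a,b}\mu_a\nu_b \le 1$, the bound~\eqref{eqn:classes} becomes
\begin{equation} \label{eqn:excess}
2^s\rho - \frac12 \le \sum_{a=0}^s e_a - \frac12\sum_{a+b<s}\mu_a\nu_b + o(1).
\end{equation}

\medskip
\noindent\underline{Step 3:} mixing different classes does not help.
\medskip

Let $\Delta = \phi(\tau)-1/2$ and $I = \{a \le s : u_a \ge w_a\}$. The two monotonicity statements in Lemma~\ref{lem:weighted}(ii) give $e_a \le u_a\Delta$ for $a \in I$ and $e_a \le w_a\Delta$ for $a \notin I$. Put $u = \sum_{a \in I}u_a \le 1$ and $\Delta' = \sum_{a \notin I}e_a \le \Delta$. As $e_a \le u_a/2$, we have
\[ \frac12\sum_{a+b<s}\mu_a\nu_b = \frac12\sum_{a<a' \le s}\mu_a\nu_{s-a'} \ge \frac12\sum_{a<a' \le s}u_au_{a'} \ge \frac u2\sum_{a \notin I}u_a \ge u\Delta'. \]
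The right-hand side of~\eqref{eqn:excess} is therefore at most $u\Delta+(1-u)\Delta'+o(1) \le \Delta+o(1)$. Thus $2^s\rho \le \phi(\tau)+o(1)$, as required.

\medskip

Finally, we check the product formula along an arbitrary sequence $t=t(n)$. Passing to a subsequence, we may assume that $t/\binom ns$ has a limit in $[0,\infty]$ for every $s$. If all these limits are infinite, then both sides tend to $0$ by Theorem~\ref{thm:main}. Otherwise let $s$ be the first index with a finite limit $\tau$. The product then tends to $2^{-s}\phi(\tau)$, where $\phi(0)=1$. If $\tau>0$, so does $\rho_2(n,t)$, by the limit just proved, monotonicity in $t$ and continuity of $\phi$. If $\tau=0$, the same holds by Theorem~\ref{thm:main}, or trivially when $s=0$.
\end{proof}

\subsection{The proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
(i) Round the weights up to multiples of $2^{-\ell}$, and add two new blocks $X$ and $Y$ of $\ell$ elements each. Replace each $A$ by $2^\ell f(A)$ sets $A \cup S$ with $S \subset X$, and each $B$ by $2^\ell g(B)$ sets $B \cup X \cup S$ with $S \subset Y$. The resulting families have the volume and density of the rounded pair. Letting $\ell \to \infty$ gives the first claim.

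If $\tau \ge 1$, then $|f|,|g| \ge 1$. Replace $f$ by the indicator of the $\floor{|f|}$ sets $A$ for which $\sum_{B \supset A}g(B)$ is largest, and then treat $g$ in the same way. The density does not decrease, and the volume falls by a factor of at most $4$.

(ii) Clearly $\phi$ is non-increasing, and $Q(1,0)$ shows that it equals $1$ on $(0,1]$. Let $\tau<\tau'$. Take a pair over $[n]$ of density $\rho$ and volume at least $\tau$, and scale it to a weighted pair $(f,g)$ of volume exactly $\tau$. Add a large number of new elements. Extend $g$ by $g(B) = g(B \cap [n])$, and extend $f$ by spreading a total weight of $(\tau'/\tau-1)|f|$ evenly over the new singletons. The new pair has volume $\tau'$ and density $1/2+(\tau/\tau')(\rho-1/2)$. By (i), it follows that $\tau'(\phi(\tau')-1/2) \ge \tau(\phi(\tau)-1/2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:explicit}]
For the lower bound, let $w = 2(\sqrt\tau-1)$ and $Z = \{1,2\}$. Let $f$ give $\emptyset, \{1\}, \{2\}$ the weights $1,1,w$, and let $g$ give $\{1,2\},\{1\},\{2\}$ the weights $1,1,w$. The volume is $\tau$, and the density is $1-2w/(4\tau) = 1-\tau^{-1/2}+\tau^{-1}$.

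For the upper bound, take a pair $(\cA,\cB)$ of volume $t \ge \tau$ and density $\rho$. We may assume $\rho \ge 1-1/200$. We first use the entropy argument of~\cite[Lemma 2.1]{adgs15}. Let $\cA'$ consist of the sets in $\cA$ contained in at least $19/20$ of the sets in $\cB$, and define $\cB'$ symmetrically. By Markov's inequality, $|\cA'| \ge 0.9|\cA|$ and $|\cB'| \ge 0.9|\cB|$.

Call an element \emph{bad} if it lies in some member of $\cA'$ and is missing from some member of $\cB'$. A bad element lies in at most $1/20$ of the sets in $\cA$, and hence in at most $1/18$ of those in $\cA'$. Likewise it is missing from at most $1/18$ of those in $\cB'$. Every other element is constant on $\cA'$ or on $\cB'$. Since $2H(1/18)<2/3$, the existence of a bad element would give $|\cA'||\cB'| \le 2^{n-1/3} < 0.81 \cdot 2^n$ by subadditivity of entropy, a contradiction. Thus $X = \bigcup_{A \in \cA'}A$ is contained in every member of $\cB'$. In particular $t \le 1/0.81$.

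Suppose $\cA$ has $(1-a^-)2^{|X|}$ members contained in $X$ and $a^+2^{|X|}$ others. Suppose $\cB$ has $(1-b^-)2^{n-|X|}$ members containing $X$ and $b^+2^{n-|X|}$ others. Then $a^+,b^+ \le 1/9$. Count a pair $(A,B)$ with sign $+1$ if $A \subset B$, and with sign $-1$ otherwise. For $A \not\subset X$, the signs over all $B \supset X$ sum to at most $0$, so those over the $B \supset X$ in $\cB$ sum to at most $b^-2^{n-|X|}$. Using this and its symmetric counterpart,
\begin{align*}
t(2\rho-1) &\le (1-a^-)(1-b^-)+a^+b^-+a^-b^++a^+b^+\\
&= 1+(a^+-a^-)(b^+-b^-)-a^-(1-2b^+)-b^-(1-2a^+) \le 1+(\sqrt t-1)^2.
\end{align*}
The last step uses $t = (1+a^+-a^-)(1+b^+-b^-)$ and the AM--GM inequality. Hence $\rho \le 1-t^{-1/2}+t^{-1}$. This function is decreasing on $[1,4]$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:centre}]
Suppose the lemma fails. Then, for some fixed $\eps>0$ and infinitely many $n$, we have $c(\cA',\cB') \ge \eps|\cA||\cB|$, where $(\cA',\cB')$ is either $(\cA \setminus \cA^*,\cB)$ or $(\cA,\cB \setminus \cB^*)$. For large $n$ this pair has volume at least $1$.

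Reveal random sets $A \in \cA'$ and $B \in \cB'$ as in Section~\ref{sec:chains}, with $\delta=1/4$. Let $F(A)$ be the set of $x$ for which the conditional probability of $x \in A$, given $A \cap [x-1]$, lies in $[1/4,3/4]$, and define $F(B)$ likewise. The balanced steps are those in $F(A) \cup F(B)$. Put $r = \log^3 n$, and call $(A,B)$ \emph{typical} if
\[ A \subset B, \qquad D \le \log n, \qquad U \le r \qquad \text{and} \qquad |F(A) \cap F(B)| \le r. \]
By Proposition~\ref{prop:defects} with $\theta = 1/n$, the probability that the first condition holds while the second or third fails is at most $(3/4)^{\log n}+\kappa^r(e^2n^{\log n})^\gamma = o(1)$. At each step in $F(A) \cap F(B)$ the column is $(1,0)$ with conditional probability at least $1/16$. So the first condition holds and the fourth fails with probability at most $(15/16)^r$. Hence an $(\eps-o(1))$-proportion of the pairs, at least, are typical. It follows that there is a typical pair $(A_0,B_0)$ such that $A_0$ is in at least $\eps|\cB'|/3$ typical pairs and $B_0$ is in at least $\eps|\cA'|/3$.

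At a step in $F(A) \setminus F(B)$ the regular columns are $(1,1)$ and $(0,1)$, so such a step is a defect if the element is missing from $B$. Thus every typical pair has $|F(A) \setminus B| \le 2r$, and symmetrically $|A \cap F(B)| \le 2r$. Set $W = F(A_0)$, and note that $W \cup F(B_0)$ misses at most $r$ elements. We have found $\Omega(|\cB|)$ sets $B \in \cB'$ with $|W \setminus B| \le 2r$, and $\Omega(|\cA|)$ sets $A \in \cA'$ with $|A \setminus W| \le 3r$.

We claim that $|W \triangle [\ell]| = O(h)$, where $h = \log^4 n$. The sets just found then lie in $\cB^*$ and $\cA^*$ respectively, contradicting the choice of $(\cA',\cB')$.

There are $2^{O(h)}$ sets of size at most $3r$. As $\cA$ is a down-set, we deduce that $|\cA \cap 2^W| \ge 2^{-O(h)}|\cA|$. We also get $2^{n-|W|} \ge 2^{-O(h)}|\cB|$. Since $|\cA| \ge 2^\ell$ and $|\cB| \ge 2^{n-\ell-1}$, it follows that $|W| = \ell+O(h)$.

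Let $z = \min(|W \setminus [\ell]|,|[\ell] \setminus W|)$, and fix an injection from a $z$-element set $G \subset W \setminus [\ell]$ into $[\ell] \setminus W$. For $A \in \cA \cap 2^W$, replacing any subset of $A \cap G$ by its image gives a member of $\cA$, and all the sets obtained in this way are distinct. Hence at most $2^{-z/4}|\cA|$ members of $\cA \cap 2^W$ have at least $z/4$ elements in $G$. Bounding the number of other subsets of $W$ by Hoeffding's inequality gives
\[ 2^{-O(h)}|\cA| \le |\cA \cap 2^W| \le 2^{-z/4}|\cA|+e^{-z/8}2^{|W|}. \]
Since $2^{|W|} \le 2^{O(h)}|\cA|$, this forces $z = O(h)$, proving the claim.
\end{proof}

\section{Single families} \label{sec:single}

We now transfer our bounds to $c(n,m)$. Fix $k \ge 2$. For $\rho \in [0,1]$, define
\[ \Lambda(\rho) = \max\left\{ 1-\sum_{i=1}^k x_i^2-2(1-\rho)x_1x_2 \ :\ x_i \ge 0,\ \sum_{i=1}^k x_i=1 \right\}. \]
We have $x_1^2+x_2^2+2(1-\rho)x_1x_2 \ge (1-\rho/2)(x_1+x_2)^2$, with equality when $x_1=x_2$. The Cauchy--Schwarz inequality then gives
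\[ \Lambda(\rho) = 1-\left(k-2+\frac{2}{2-\rho}\right)^{-1}. \]
Thus $\Lambda(0) = 1-1/(k-1)$ and $\Lambda(2^{-s}) = \pi_{k,s}$, and the derivative of $\Lambda$ lies between two positive constants on $[0,1]$. The remaining results rest on the following proposition, which we prove after deducing them.

\begin{prop} \label{prop:transfer}
Let $n_0 = \floor{n/(2k)}$ and $m^k = t2^n$, where $1 \le t \le 2^{n_0-k}$. For every $\nu \in (0,1)$,
\[ \Lambda\big(\rho_2(n_0,2^kt)\big)-2^{-\Omega(n)} \le \frac{c(n,m)}{\binom m2} \le \max\Big\{\Lambda(0)+2\nu,\ \Lambda\big(\rho_k(n,\nu^kt)\big)\Big\}+2^{-\Omega(n)}, \]
where the implicit constants depend only on $k$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Apply the proposition with $\nu = (\pi_{k,s}-\Lambda(0))/2$, and estimate both sides by Theorem~\ref{thm:main}. Its lower bound applies to $\rho_2(n_0,2^kt)$ when $\lambda$ is small enough. The terms $2^{-\Omega(n)}$ are negligible, since $n \ge 1/\lambda$ and $\sqrt{n^{s-1}/t} \ge n^{-1/2}$.
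\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
By Theorem~\ref{thm:single} for $s+1$, we have $c(n,m)<\alpha\binom m2$ when $m = \ceil{Cn^{s/k}2^{n/k}}$ for a large constant $C$, and hence for all larger $m$. If $s \ge 1$, Theorem~\ref{thm:single} gives $c(n,m) \ge \pi_{k,s}\binom m2$ for $m = \floor{(\lambda n^s2^n)^{1/k}}$. If $s=0$, take a tower of $k$ cubes of dimension $\floor{n/k}$ without the empty set. It splits into $k$ equal parts with all crossing pairs comparable, so at least a $(1-1/k)$-proportion of its pairs are comparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Both $L = \log(n/u)$ and $\sigma = u/L$ tend to infinity. For $r = \ceil{\sigma} \le u$ we have $\binom nr \ge (n/u)^r \ge t$, so $Q(n,r)$ shows that $\rho_k(n,t) \ge 2^{-\ceil\sigma}$.

For the upper bound, fix a small $\delta>0$ and use~\eqref{eqn:rough} with $s = \ceil{(1-\delta)\sigma}$ and $\theta = \sigma/n$. For large $n$,
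\[ \log\big(e^{k\theta n}\theta^{1-s}\big) \le O(\sigma)+(1-\delta)\sigma(L+\log L) \le (1-\delta/2)u. \]
Hence $\rho_k(n,t) \le (1/2+\delta)^{(1-\delta)\sigma}+2^{-\gamma\delta u/2}$. As $u = \omega(\sigma)$ and $\delta$ was arbitrary, the first claim follows.

For the second, apply Proposition~\ref{prop:transfer} with $\nu = 2^{-\sigma}$. Replacing $(n,t)$ by $(n_0,2^kt)$ or by $(n,\nu^kt)$ changes $\sigma$ by a factor of $1+o(1)$, so the first claim gives matching estimates for the two sides.
\end{proof}

For the upper bound in the proposition we partition the family into $k$ approximate antichains. This is a robust form of the proof of Mirsky's theorem~\cite{mir71}; a similar approximate rank function was used by Fekete and Kun~\cite{fk23}.

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Since $m \ge 2^{n/k}$, we may normalise by $m^2/2$ instead of $\binom m2$.

For the lower bound, take a pair $(\cA,\cB)$ on an $n_0$-element set $X_0$ with volume at least $2^kt$ and density $\rho = \rho_2(n_0,2^kt)$. Note that $|\cA|,|\cB| \le 2^{n_0} \le \sqrt m$. Add disjoint blocks of sizes
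\[ |X_1| = \ceil{\log(m/|\cA|)}, \qquad |X_2| = \ceil{\log(m/|\cB|)}, \qquad |X_i| = \ceil{\log m} \quad (3 \le i \le k). \]
These fit into $[n]$, as their total size is at most $k+\log(m^k/(|\cA||\cB|)) \le n-n_0$. Define
\begin{gather*}
\cG_1 = \{A \cup S : A \in \cA,\ S \subset X_1\}, \qquad \cG_2 = \{B \cup X_1 \cup S : B \in \cB,\ S \subset X_2\},\\
\cG_i = \{X_0 \cup \dots \cup X_{i-1} \cup S : S \subset X_i\} \qquad (3 \le i \le k).
\end{gather*}
Each of these families has at least $m$ members, and any two share at most $\sqrt m$. The pair $(\cG_1,\cG_2)$ has density $\rho$, and every other pair $(\cG_i,\cG_j)$ with $i<j$ has density $1$.

Let $(x_i)$ attain the maximum defining $\Lambda(\rho)$. Choosing at random, we find subfamilies $\cF_i \subset \cG_i$ of sizes $\floor{x_im}$ with $\sum_{i<j}c(\cF_i,\cF_j) \ge \Lambda(\rho)m^2/2-O(m)$. Their union has at most $m$ members, and the shared sets account for only $O(m^{3/2})$ pairs. Adding arbitrary sets to reach size $m$ gives the lower bound.

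For the upper bound, let $\zeta = \rho_{k+1}(n,2^{n/k})^{1/(k+1)} > 0$. Applying~\eqref{eqn:rough} to $k+1$ families, with $\delta = 1/4$, $\theta$ a small constant and $s = \ceil{\theta n}$, shows that $\zeta = 2^{-\Omega(n)}$.

Given a family $\cF$ of size $m$, we now let $\cG_1 = \cF$, and let $\cG_{i+1}$ consist of the members of $\cF$ containing at least $\zeta m$ members of $\cG_i$. By induction, $\cG_{i+1} \subset \cG_i$. Each set in $\cG_{k+1}$ is the last entry of at least $(\zeta m)^k$ tuples $F_1 \subset \dots \subset F_{k+1}$ from $\cF$. There are at most $(\zeta m)^{k+1}$ such tuples, because $k+1$ copies of $\cF$ have volume at least $2^{n/k}$. Hence $|\cG_{k+1}| \le \zeta m$.

Partition $\cF$ into $\cF_i = \cG_i \setminus \cG_{i+1}$ for $i<k$ and $\cF_k = \cG_k$. A set in $\cF_i \setminus \cG_{k+1}$ contains fewer than $\zeta m$ members of $\cG_i = \cF_i \cup \dots \cup \cF_k$, and so
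\[ c(\cF) \le \sum_{i<j}c(\cF_i,\cF_j)+2\zeta m^2. \]
Write $x_i = |\cF_i|/m$ and $N = 2m^{-2}\sum_{i<j}c(\cF_i,\cF_j)$. If some $x_i$ is less than $\nu$, then
\[ N \le 1-\sum_i x_i^2 \le 1-\frac{(1-\nu)^2}{k-1} \le \Lambda(0)+2\nu. \]
Otherwise $\cF_1, \dots, \cF_k$ have density at most $\rho = \rho_k(n,\nu^kt)$. If $r_{ij}$ is the density of $(\cF_i,\cF_j)$, the union bound gives $\sum_{i<j}(1-r_{ij}) \ge 1-\rho$. Therefore
\[ N = 1-\sum_i x_i^2-2\sum_{i<j}(1-r_{ij})x_ix_j \le 1-\sum_i x_i^2-2(1-\rho)\min_{i<j}x_ix_j \le \Lambda(\rho), \]
which completes the proof.
\end{proof}

\section{Concluding remarks} \label{sec:conc}

Our results give the maximum density of chains, and of comparable pairs in a single family, outside windows of bounded multiplicative width. For two families they also cover the windows. Several problems remain.

\subsection*{The function $\phi$}

We have a closed form for $\phi(\tau)$ only when $\tau \le 1.01$. This constant was not optimised, but the formula does fail eventually. Over $[3]$, the sets of size at most $1$ and the sets of size at least $2$ form a pair of volume $2$ and density $13/16 > 3/2-2^{-1/2}$.

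\begin{question}
What is $\phi(\tau)$ for larger $\tau$? In particular, is $\phi(2) = 13/16$?
\end{question}

\subsection*{The other windows}

We have not determined the shape of the critical windows for three or more families, or for $c(n,m)$. The latter would give the leading factor in Corollary~\ref{cor:size}. Since the dimensions of the cubes must be integers, we expect this factor to oscillate with $n$.

\subsection*{The length of the staircase}

Theorem~\ref{thm:main} treats $s$ as a constant, and Theorem~\ref{thm:large} is too coarse to detect individual steps. It would be interesting to know how quickly $s$ can grow with $n$ before the plateaus disappear.

\begin{thebibliography}{9}

\bibitem{adgs15}
N.~Alon, S.~Das, R.~Glebov and B.~Sudakov,
\emph{Comparable pairs in families of sets},
J. Combin. Theory Ser. B \textbf{115} (2015), 164--185; arXiv:1411.4196.

\bibitem{af85}
N.~Alon and P.~Frankl,
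\emph{The maximum number of disjoint pairs in a family of subsets},
Graphs Combin. \textbf{1} (1985), 13--21.

\bibitem{fk23}
P.T.~Fekete and G.~Kun,
\emph{Easy testability for posets},
preprint (2023).

\bibitem{hmst24}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon,
\emph{Disjoint pairs in set systems and combinatorics of low rank matrices},
arXiv:2411.13510 (2024).

\bibitem{mir71}
L.~Mirsky,
\emph{A dual of Dilworth's decomposition theorem},
Amer. Math. Monthly \textbf{78} (1971), 876--877.

\end{thebibliography}
\end{document}
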